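\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
{\LARGE\textsf{The $c_2$ invariant of a $\phi^4$ graph\\ can be real quadratic}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent For every loop number $\ell\geq 16$ we construct a primitive $\phi^4$ graph whose $c_2$ invariant is $-(12/q)$ at all prime powers $q$. This disproves the conjecture of Brown and Schnetz on quasi-constant $c_2$ invariants, even if finitely many characteristics are ignored. The proof rests on a formula for graphs with a four-edge cut and on an exact point count in momentum space.
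\end{abstract}

\section*{Introduction}

The periods of most large Feynman graphs are out of reach, and much of what is known about their arithmetic comes from counting points over finite fields. These counts suggest that $\phi^4$ graphs are far more restricted than arbitrary graphs. In this article we show that one of the conjectured restrictions fails.

Let $G$ be a connected graph with $N_G$ edges and $h_G$ loops. Its graph polynomial is the sum over spanning trees
\begin{equation}
\Psi_G=\sum_T\prod_{e\notin T}\alpha_e .
\end{equation}
The graph is \emph{log-divergent} if $N_G=2h_G$. It is \emph{primitive} if in addition $N_\gamma>2h_\gamma$ for every non-empty proper set of edges $\gamma$. It is a \emph{$\phi^4$ graph} if all degrees are at most 4. If $G$ has at least three vertices, then the number $[\Psi_G]$ of zeros of $\Psi_G$ in $\FF_q^{N_G}$ is divisible by $q^2$ (\cite{S1}, \cite{BS1}), and one puts
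\begin{equation}
c_2(G)_q:=[\Psi_G]/q^2 \mod q .
\end{equation}

The simplest $c_2$ invariants are the \emph{quasi-constant} ones. They become constant when $q$ is restricted to $m$-th powers, for some $m$, and finitely many characteristics are left out. Write $(a/q):=\#\{x\in\FF_q\mid x^2=a\}-1$. This is the quadratic character for odd $q$, and is 0 for even $q$. Put
\begin{equation}
z_2:=(4/q),\qquad z_3:=\#\{x\in\FF_q\mid x^2+x+1=0\}-1,\qquad z_4:=(-4/q).
\end{equation}
Brown and Schnetz examined the primitive $\phi^4$ graphs up to 10 loops. The only quasi-constants they found were $0,-1,-z_2,-z_3,-z_4$, and they conjectured that there are no others (\cite{BS2}, Sections 1.3 and 5). The invariant $-z_N$ is expected to indicate a period made of polylogarithms at $N$-th roots of unity, see \cite{PS}. Outside $\phi^4$ theory the field $\QQ(\sqrt5)$ appears already at 8 loops \cite{BS2}.

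Schnetz \cite{S2} extended the computation to 11 loops, and in part to 12 and 13 loops. He found two more symbols, $(9/q)$ and $(-12/q)$, but each of them agrees with a member of the old list outside a single characteristic. The hourglass chains of Schnetz and Yeats \cite{SY}, which reach arbitrary loop numbers, gave only the symbols $z_2$ and $z_4$. Thus no quadratic field has been seen except the cyclotomic fields $\QQ(\sqrt{-3})$ and $\QQ(i)$, and the conjecture has remained open in the following form.

\begin{conjecture}\label{conj}
Let $G$ be a primitive $\phi^4$ graph with quasi-constant $c_2$ invariant. Then, outside finitely many characteristics, $c_2(G)$ is one of $0$, $-1$, $-z_3$, $-z_4$.
\end{conjecture}

In Section 1 we consider log-divergent graphs with a four-edge cut. To each side of the cut we attach a function on $\PP^1(\FF_q)$, and we prove that $c_2$ is the scalar product of the two functions. This gives an operation on graphs that multiplies the invariants $-c_2$ and keeps the degrees at most 4 (Theorem \ref{product}).

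In Section 2 we express the function of one side as a point count in momentum space. Section 3 carries out this count for towers of triangles. A first consequence concerns the circulant $C_{3n}(1,n)$, which has vertex set $\ZZ/3n$ and edges $\{i,i+1\}$ and $\{i,i+n\}$, and the toroidal grid $C_3\,\square\,C_n$.

\begin{theorem}\label{families}
For $n\geq3$, any vertex $v$ and any prime power $q$,
\begin{equation}
c_2\big(C_{3n}(1,n)-v\big)_q\equiv -z_3,\qquad c_2\big((C_3\,\square\,C_n)-v\big)_q\equiv 0 \mod q .
\end{equation}
\end{theorem}

\noindent The first congruence was known for $n=3$, see \cite{BS2}, Section 5. The second was known for $q=2$ by the work of Chorney and Yeats \cite{CY}, and Yeats asked in \cite{Y} how toroidal grids behave at other primes.

In Section 4 we build a graph with invariant $-z_4$ and multiply it with the circulants. This yields the main theorem.

\begin{theorem}\label{main}
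For every $\ell\geq16$ there is a primitive $\phi^4$ graph $G$ with $\ell$ loops such that
\begin{equation}
c_2(G)_q\equiv-(12/q)\mod q
\end{equation}
for all prime powers $q$. In particular, Conjecture \ref{conj} is false.
\end{theorem}

\noindent The symbol $(12/q)$ belongs to the real field $\QQ(\sqrt3)$. Infinitely many of our examples are prime ancestors, so they do not all come from one graph by double triangle expansions (Corollary \ref{ancestors}). All computations are done by hand. We do not know whether 16 loops is minimal, or whether $(5/q)$ and $(\pm8/q)$ occur in $\phi^4$ theory.

\section{Graphs with four terminals}

We fix $q$ and omit it from the notation. Congruences are modulo $q$ unless stated otherwise. We write $[f_1,\ldots,f_r]$ for the number of common zeros over $\FF_q$, and $\PP^1$ for $\PP^1(\FF_q)$.

\begin{theorem}[Chevalley--Warning--Ax, \cite{Ax}]\label{cw}
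If $f_1,\ldots,f_r$ are polynomials in $N$ variables with $\sum\deg f_i<N$, then $[f_1,\ldots,f_r]\equiv0$.
\end{theorem}

\begin{corollary}\label{leading}
Let $\deg f_i\leq d_i$ with $\sum d_i=N$, and let $\bar f_i$ be the homogeneous part of $f_i$ of degree $d_i$. Then $[f_1,\ldots,f_r]\equiv[\bar f_1,\ldots,\bar f_r]$.
\end{corollary}
\begin{proof}
Homogenize each $f_i$ to degree $d_i$ with one common new variable. The resulting system has $(q-1)[f_1,\ldots,f_r]+[\bar f_1,\ldots,\bar f_r]$ zeros, and Theorem \ref{cw} applies to it.
\end{proof}

Orient the edges of $G$, and let $\mathcal E$ be the edge--vertex incidence matrix with one column removed. For sets of edges $I,J$ of equal size, the Dodgson polynomial $\Psi_G^{I,J}$ of \cite{Br} is the determinant of
\begin{equation}
\begin{pmatrix}\operatorname{diag}(\alpha)&\mathcal E\\-\mathcal E^T&0\end{pmatrix}
\end{equation}
with the rows $I$ and the columns $J$ removed. A lower index $e$ means that $\alpha_e$ is set to zero.

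Let $G$ be log-divergent with $h_G\geq3$, and let $1,2,3,4$ be distinct edges. The first steps of denominator reduction state that
\[
c_2(G)\equiv-[\Psi^{13,23}_G\Psi^{1,2}_{G,3}]\equiv[\Psi_G^{14,23}\Psi_G^{12,34}],
\]
where the zeros are counted in the remaining $N_G-3$, respectively $N_G-4$, variables (\cite{BS1}, Corollary 28 and Theorem 29; see \cite{SY}, Section 2.4, for this formulation). We have $[fg]=[f]+[g]-[f,g]$, and Theorem \ref{cw} applies to each single factor. Hence
\begin{equation}\label{dr}
c_2(G)\equiv[\Psi^{13,23}_G,\Psi^{1,2}_{G,3}]\equiv-[\Psi_G^{14,23},\Psi_G^{12,34}].
\end{equation}

For two 1-chains put $\langle f,g\rangle:=\sum_e\alpha_ef_eg_e$. We use the following standard description of the Dodgson polynomials.

\begin{lemma}\label{gram}
Assume that $G\backslash I$ and $G\backslash J$ are connected. Let $\gamma_i$ and $\gamma'_j$ be bases of $H_1(G\backslash I,\ZZ)$ and $H_1(G\backslash J,\ZZ)$. Then $\Psi_G^{I,J}=\pm\det\langle\gamma_i,\gamma'_j\rangle$.
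\end{lemma}
\begin{proof}
By connectedness, $\mathcal E^T$ is surjective on the integral 1-chains of $G\backslash I$, and its kernel there is $H_1(G\backslash I,\ZZ)$. Complete the $\gamma_i$ to a basis by preimages of the standard basis vectors, and do the same for $J$. In these bases the matrix has the block rows $(\langle\gamma_i,\gamma'_j\rangle,*,0)$, $(*,*,1)$ and $(0,-1,0)$.
\end{proof}

Let $H$ be a connected graph with cycle basis $\gamma_i$, and put $P_H:=(\langle\gamma_i,\gamma_j\rangle)$. Then $\Psi_H=\det P_H$. For 1-chains $\pi,\pi'$ define
\begin{equation}
W_H(\partial\pi,\partial\pi'):=\det\begin{pmatrix}P_H&\langle\gamma_i,\pi'\rangle\\ \langle\pi,\gamma_j\rangle&\langle\pi,\pi'\rangle\end{pmatrix}.
\end{equation}
Adding a cycle to $\pi$ or $\pi'$ does not change the determinant, so it depends only on the boundaries. The form $W_H$ is symmetric and bilinear, and its values are homogeneous of degree $h_H+1$ in $\alpha$.

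\begin{definition}
A \emph{piece} is a connected graph $H$ with $N_H=2h_H+1$, together with four vertices $v_1,\ldots,v_4$ called terminals. The terminals need not be distinct. We put
\begin{equation}
A_H:=W_H(v_1-v_4,\,v_2-v_3),\qquad B_H:=W_H(v_1-v_2,\,v_4-v_3),
\end{equation}
and define, for $(s:t)\in\PP^1$,
\begin{equation}
a_H(s:t):=\#\{\alpha\in\FF_q^{N_H}\mid \Psi_H\neq0,\ sA_H+tB_H=0\}.
\end{equation}
The \emph{join} $H\vee K$ of two pieces is their disjoint union with four new edges $1,\ldots,4$, where the edge $i$ connects the two $i$-th terminals.
\end{definition}

\noindent The join is log-divergent with $h_H+h_K+3$ loops. Let $n_H$ be the number of $\alpha$ with $\Psi_H\neq0$. By Theorem \ref{cw}, both $[\Psi_H]$ and $n_H$ are divisible by $q$. Every such $\alpha$ is counted by $a_H$ at 1 or at $q+1$ points, so
\begin{equation}\label{sumzero}
\sum_{x\in\PP^1}a_H(x)\equiv n_H\equiv0 .
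\end{equation}

Four-edge joins were used in \cite{BSY} to prove that $c_2$ vanishes in the presence of a subdivergence. In our joins the edges are distributed evenly between the sides, and the result is in general non-zero.

\begin{theorem}\label{join}
For any two pieces $H$ and $K$,
\begin{equation}
c_2(H\vee K)\equiv\sum_{x\in\PP^1}a_H(x)\,a_K(x).
\end{equation}
\end{theorem}
\begin{proof}
Let $G=H\vee K$. A cycle basis of $G\backslash\{1,4\}$ consists of cycle bases of $H$ and $K$ and of one cycle through the edges $2,3$. For $G\backslash\{2,3\}$ we take instead a cycle through $1,4$. These two extra cycles share no edge of the cut. Lemma \ref{gram} gives the first of the identities
\begin{equation}\label{split}
\Psi_G^{14,23}=\pm(A_H\Psi_K+\Psi_HA_K),\qquad \Psi_G^{12,34}=\pm(B_H\Psi_K+\Psi_HB_K),
\end{equation}
and the second follows in the same way.

The number of common zeros of (\ref{split}) with $\Psi_H\Psi_K=0$ is
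\[
[\Psi_H][\Psi_K]+[\Psi_H,A_H,B_H]\,n_K+n_H\,[\Psi_K,A_K,B_K]\equiv0 .
\]
On the set $U=\{\Psi_H\Psi_K\neq0\}$ consider the vectors $r_H=(A_H,B_H)/\Psi_H$ and $r_K=(A_K,B_K)/\Psi_K$ in $\FF_q^2$. By (\ref{dr}) we get $c_2(G)\equiv-M$, where $M$ is the number of points of $U$ with $r_H+r_K=0$.

We count in two ways the pairs $(\alpha,(\lambda:\mu))\in U\times\PP^1$ with $\lambda r_H+\mu r_K=0$. The vector $r_K$ is homogeneous of degree 1 in the variables of $K$. Hence each of the $q-1$ points with $\lambda\mu\neq0$ contributes $M$. The two other points contribute multiples of $n_K$ and of $n_H$. The total is therefore $\equiv-M$.

On the other hand, for fixed $\alpha$ we are counting the lines in the kernel of the $2\times2$ matrix with columns $r_H,r_K$. The kernel of the transposed matrix has the same number of lines. These are the points $(s:t)$ with $sA_H+tB_H=sA_K+tB_K=0$. So the total equals $\sum_xa_H(x)a_K(x)$.
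\end{proof}

Let $E_s$ be the piece consisting of a single edge with endpoints $v_1=v_2$ and $v_3=v_4$. Let $E_t$ be a single edge with endpoints $v_1=v_4$ and $v_2=v_3$. The pair $(A,B)$ is $(\alpha,0)$, respectively $(0,\alpha)$, so $a_{E_s}\equiv\one_{s\neq0}$ and $a_{E_t}\equiv\one_{t\neq0}$. With (\ref{sumzero}) we obtain
\begin{equation}\label{closure}
c_2(H\vee E_s)\equiv-a_H(0:1),\qquad c_2(H\vee E_t)\equiv-a_H(1:0).
\end{equation}
For example, $E_t\vee E_s$ is the complete graph on four vertices, and its $c_2$ invariant is $-1$.

For a piece $K$ with terminals $v_1,\ldots,v_4$, let $K^+$ be obtained by adding a new vertex $d$ and the edges $dv_1$ and $dv_2$. We regard $K^+$ as a piece with terminals $d,d,v_3,v_4$.

\begin{theorem}\label{product}
For any two pieces $H$ and $K$,
\begin{equation}
c_2(H\vee K^+)\equiv-\,c_2(H\vee E_s)\,c_2(K\vee E_s).
\end{equation}
\end{theorem}
\begin{proof}
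The first two terminals of $K^+$ coincide, so $B_{K^+}=0$. Thus $a_{K^+}(0:1)=n_{K^+}\equiv0$, and for $s\neq0$ the function $a_{K^+}$ has the constant value
\[
\kappa=[A_{K^+}]-[\Psi_{K^+},A_{K^+}]\equiv-[\Psi_{K^+},A_{K^+}].
\]
Here we used Theorem \ref{cw} and $h_{K^+}\geq1$. Hence $a_{K^+}\equiv\kappa\,a_{E_s}$, and Theorem \ref{join} gives $c_2(H\vee K^+)\equiv\kappa\,c_2(H\vee E_s)$.

The graph $G=K\vee E_s$ arises from $K^+$ by adding one vertex with three edges $1,2,3$, which lead to $v_3,v_4,d$ respectively. By Lemma \ref{gram},
\[
\Psi_G^{13,23}=\pm\Psi_{K^+},\qquad \Psi^{1,2}_{G,3}=\pm W_{K^+}(d-v_4,\,d-v_3)=\pm A_{K^+}.
\]
Now (\ref{dr}) shows that $\kappa\equiv-c_2(G)$.
\end{proof}

\noindent The case $K=E_t$ is an instance of the invariance of $c_2$ under double triangle reduction, proved in \cite{BS1}.

\section{The function $a_H$ in momentum space}

A momentum is an element of the space $V$ of $2\times2$ matrices over $\FF_q$. We put $Q=\det$ and $b(x,y)=Q(x+y)-Q(x)-Q(y)$. The elements of the cone $C=\{Q=0\}$ are called \emph{null}. We fix a non-trivial additive character $\psi$ of $\FF_q$.

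Let $p_1,\ldots,p_4$ be null with sum zero. They define
\begin{equation}\label{stu}
\begin{gathered}
s=b(p_1,p_2)=b(p_3,p_4),\qquad t=b(p_1,p_4)=b(p_2,p_3),\\
u=b(p_1,p_3)=b(p_2,p_4)=-s-t .
\end{gathered}
\end{equation}
Every pair $(s,t)$ occurs, for instance for
\[
p_1=\begin{pmatrix}1&0\\1&0\end{pmatrix},\ \
p_2=\begin{pmatrix}-1&-s\\0&0\end{pmatrix},\ \
p_3=\begin{pmatrix}0&s\\0&-t\end{pmatrix},\ \
p_4=\begin{pmatrix}0&0\\-1&t\end{pmatrix}.
\]
For a piece $H$, let $Y_H(p)$ be the set of assignments of null momenta $k_e$ to the oriented edges such that momentum is conserved at all vertices when $p_i$ enters at $v_i$.

We compare $Y_H(p)$ with $a_H$ by means of the universal quadric $\sum\alpha_eQ(k_e)$. This finite field form of the Schwinger trick was used, without external momenta, in \cite{BSY} for momentum space and in \cite{D} for position space.

\begin{proposition}\label{momentum}
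If $h_H\geq1$ and $(s,t)\neq(0,0)$, then $a_H(s:t)\equiv-\#Y_H(p)$.
\end{proposition}
\begin{proof}
Write $h=h_H$, and let $\pi_i$ be a path from $v_i$ to $v_4$. The flows that conserve momentum are $k=\sum_{i\leq3}p_i\pi_i+\sum_jl_j\gamma_j$ with $l\in V^h$. Since $N_H=2h+1$,
\begin{equation}\label{charsum}
q^{2h+1}\,\#Y_H(p)=\sum_\alpha g(\alpha),\qquad g(\alpha):=\sum_{l\in V^h}\psi\Big(\sum_e\alpha_eQ(k_e)\Big).
\end{equation}
The determinant is bilinear in the two rows of a matrix. Summation over the second rows of the $l_j$ therefore gives a factor $q^{2h}$ and imposes two linear systems with matrix $P_H$ on the first rows. The solution set is empty or an affine space of dimension $2\operatorname{corank}P_H$, and the remaining argument of $\psi$ is affine-linear on it. So if $\Psi_H(\alpha)=0$, then $g(\alpha)$ is divisible by $q^{2h+2}$ as an algebraic integer.

If $\Psi_H(\alpha)\neq0$, a shift of $l$ replaces the $\pi_i$ by chains orthogonal to all cycles. Then $\langle\pi_i,\pi_j\rangle=W_{ij}/\Psi_H$, where $W_{ij}=W_H(v_i-v_4,v_j-v_4)$. Since the $p_i$ are null, we get $g(\alpha)=q^{2h}\psi(F/\Psi_H)$ with
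\[
F=sW_{12}+tW_{23}+uW_{13}=s(W_{12}-W_{13})+t(W_{23}-W_{13})=sA_H+tB_H .
\]
The function $F/\Psi_H$ is homogeneous of degree 1, so it takes each non-zero value the same number $\nu$ of times. It vanishes $a=a_H(s:t)$ times. Thus $n_H=a+(q-1)\nu$, and (\ref{charsum}) gives
\[
q\,\#Y_H(p)\equiv a-\nu=n_H-q\nu\mod q^2 .
\]
The graph $H$ has $h+2\geq3$ vertices, so $q^2$ divides $[\Psi_H]$ and $n_H$. It follows that $\#Y_H(p)\equiv-\nu\equiv-a$.
\end{proof}

For $x,y\in V$ define, modulo $q$,
\begin{equation}\label{eps}
\begin{aligned}
\varepsilon(x,y)&:=\#\{(\lambda:\mu)\in\PP^1\mid Q(\lambda x+\mu y)=0\}-1\\
&\;\equiv-\#\{(\lambda,\mu)\in\FF_q^2\mid Q(\lambda x+\mu y)=0\}.
\end{aligned}
\end{equation}
We also write $\eta(x,y):=\one_{b(x,y)\neq0}$. If $y$ is null, the binary form is $\lambda(\lambda Q(x)+\mu b(x,y))$, and so $\varepsilon(x,y)\equiv\eta(x,y)$.

The next lemma is the finite field version of the familiar leading singularity of the one-loop triangle.

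\begin{lemma}\label{triangle}
Let $x,y\in V$.
\begin{enumerate}
\item[\textbf{i).}] For any $\beta,\beta'\in\FF_q$, the number of $l\in C$ with $b(l,x)=\beta$ and $b(l,y)=\beta'$ is $\equiv-\varepsilon(x,y)$.
\item[\textbf{ii).}] If the momenta $x$, $y$, $-x-y$ enter at the vertices of a triangle, then the number of conserved null flows on its three edges is $\equiv-\varepsilon(x,y)$.
\item[\textbf{iii).}] $\sum_{k\in C}\eta(x,k)\,\eta(k,y)\equiv-\varepsilon(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z\in V$, completing the square gives
\[
\sum_{l\in C}\psi(b(l,z))=\frac1q\sum_{\tau\in\FF_q}\sum_{l\in V}\psi\big(\tau Q(l)+b(l,z)\big)=q^3\one_{z=0}+q^2\one_{Q(z)=0}-q .
\]
To get the number in (\textbf{i}), put $z=\lambda x+\mu y$, multiply by $q^{-2}\psi(-\lambda\beta-\mu\beta')$ and sum over $\lambda,\mu$. The first and the last term give multiples of $q$. The middle term gives the sum of $\psi(-\lambda\beta-\mu\beta')$ over the zeros of $Q(\lambda x+\mu y)$. Here the origin contributes 1, and each punctured line of zeros contributes $-1$ or $q-1$. This proves (\textbf{i}).

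In (\textbf{ii}) the edges carry $l$, $l+x$ and $l-y$. They are null exactly when $l\in C$, $b(l,x)=-Q(x)$ and $b(l,y)=Q(y)$, so (\textbf{i}) applies.

For (\textbf{iii}), expand $\eta=1-\one_{b=0}$. The terms with at most one linear equation vanish by Theorem \ref{cw}, and the last term is given by (\textbf{i}).
\end{proof}

\section{Towers of triangles}

For $m\geq2$, the \emph{tower} $T_m$ has the vertices $(j,i)$ with $1\leq j\leq m$ and $1\leq i\leq3$. The three vertices of each level $j$ form a triangle, and a vertical edge joins $(j,i)$ to $(j+1,i)$. There are $3m$ vertices and $6m-3$ edges, so any choice of terminals makes $T_m$ a piece.

We place two terminals at distinct vertices of level 1 and the other two at distinct vertices of level $m$. Let $\Lambda\cong\PP^1$ be the line $\xi_1+\xi_2+\xi_3=0$ in $\PP^2(\FF_q)$, with a fixed representative for each point. If the external momenta $x_i,x_{i'}$ enter at $(1,i),(1,i')$, where $i<i'$, we put
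\[
x(\xi):=\xi_ix_i-\xi_{i'}x_{i'} .
\]
The two terminals of level $m$ define $y(\xi)$ in the same way.

\begin{proposition}\label{tower}
For such a piece $H$, and for external momenta with $(s,t)\neq(0,0)$,
\begin{equation}
a_H(s:t)\equiv-\sum_{\xi\in\Lambda}\varepsilon\big(x(\xi),y(\xi)\big).
\end{equation}
In particular, $a_H$ modulo $q$ does not depend on $m$.
\end{proposition}
\begin{proof}
We count $Y_H(p)$. Let $k^j=(k^j_1,k^j_2,k^j_3)$ be the momenta flowing from level $j$ to level $j+1$. Their sum is $P=x_i+x_{i'}$ for every $j$.

1). \emph{The two end triangles.} The momenta $P_i=x_i-k^1_i$ and $P_{i'}=x_{i'}-k^1_{i'}$ enter the lowest triangle. Their sum is the third component of $k^1$, which is null. Hence
\[
Q(\lambda P_i+\mu P_{i'})=(\lambda-\mu)\big(\lambda Q(P_i)-\mu Q(P_{i'})\big).
\]
We have $Q(P_{i'})-Q(P_i)=L$, where $L:=b(x_i,k^1_i)-b(x_{i'},k^1_{i'})$. So $\varepsilon(P_i,P_{i'})\equiv\one_{L\neq0}$, and by Lemma \ref{triangle} the lowest triangle contributes the factor $\one_{L=0}-1$. In the same way the top triangle contributes $\one_{L'=0}-1$, with $L'$ linear in $k^{m-1}$.

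2). \emph{Removing the total momentum.} The conserved flows on the vertical edges and the inner triangles, with total momentum $P$, form an affine space $X(P)$ of dimension $8(m-1)+4(m-2)=12m-16$. These $6m-9$ edges define quadrics of total degree $12m-18$. By step 1,
\begin{equation}\label{ends}
\#Y_H(p)\equiv\sum(\one_{L=0}-1)(\one_{L'=0}-1),
\end{equation}
where the sum runs over the common zeros of the quadrics in $X(P)$.

We may replace $X(P)$ in (\ref{ends}) by the parallel vector space $X(0)$, keeping the expressions for $L$ and $L'$. Indeed, after expanding the product, the terms with at most one linear equation vanish on both spaces by Theorem \ref{cw}. The term with both equations is unchanged by Corollary \ref{leading}.

3). \emph{Reduction to collinear momenta.} Now each $k^j$ lies in the set $Z$ of null triples with sum zero. The form $Q$ vanishes on the span of such a triple. By Lemma \ref{triangle} and (\ref{eps}), an inner triangle between the triples $k,k'\in Z$ contributes
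\begin{equation}\label{inner}
\#\{(\lambda,\mu)\in\FF_q^2\mid b(\lambda k_1+\mu k_2,\ \lambda k_1'+\mu k_2')=0\}.
\end{equation}
The cone $C$ contains $2(q+1)$ planes, given by fixing either the image or the kernel of a matrix. Every null line lies in exactly two of them. Hence, for any integer valued function $f$ on $Z$,
\begin{equation}\label{planes}
\sum_{k\in Z}f(k)\equiv\sum_{\Pi}\ \sum_{k_1,k_2\in\Pi}f(k)\;-\;\sum_{\xi\in\Lambda}\sum_{w\in C}f(\xi_1w,\xi_2w,\xi_3w),
\end{equation}
where $\Pi$ runs over the null planes. To check this, note that a triple whose span has dimension $2$, $1$ or $0$ is counted on the right $1$, $2-1$ or $q+1$ times.

Fix all triples except $k^j$. Only the triangles of levels $j$ and $j+1$ depend on $k^j$. By (\ref{ends}) and (\ref{inner}), each of them contributes an integer combination of indicator functions of linear subspaces of codimension at most 1. The sum of the product of these two contributions over the 4-dimensional space $\Pi\times\Pi$ is therefore divisible by $q$. So only the last term of (\ref{planes}) remains. We apply this to $j=1,\ldots,m-1$ in turn.

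For the triples $k=\xi w$ and $k'=\xi'w'$, the number (\ref{inner}) is $\equiv-\one_{\xi\neq\xi'}\,\eta(w,w')$. For $k^1=\xi w$ we have $\one_{L=0}-1=-\eta(x(\xi),w)$, and similarly at the top. There are $m$ minus signs from the triangles, $m-1$ from (\ref{planes}), and one from Proposition \ref{momentum}. Thus
\begin{equation}\label{chain}
a_H(s:t)\equiv\sum\eta\big(x(\xi^1),w^1\big)\prod_{j=1}^{m-2}\eta(w^j,w^{j+1})\;\eta\big(w^{m-1},y(\xi^{m-1})\big),
\end{equation}
where $w^j\in C$, $\xi^j\in\Lambda$ and $\xi^j\neq\xi^{j+1}$.

4). \emph{Shortening the chain.} Let $m\geq3$. By Lemma \ref{triangle}, (\textbf{iii}), and since $w^2$ is null, the sum over $w^1$ replaces the first two factors by $-\eta(x(\xi^1),w^2)$. A linear form is non-zero at $q$ points of $\Lambda$ or at none. Therefore
\[
-\sum_{\xi^1\neq\xi^2}\eta\big(x(\xi^1),w^2\big)\equiv\eta\big(x(\xi^2),w^2\big).
\]
This turns (\ref{chain}) into the same sum for $m-1$. For $m=2$ the statement follows from Lemma \ref{triangle}, (\textbf{iii}).
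\end{proof}

We need two choices of the terminals $v_1,v_2,v_3,v_4$ on $T_m$:
\begin{equation}
\begin{aligned}
S_m:&\quad(1,1),\ (1,2),\ (m,2),\ (m,1),\\
R_m:&\quad(1,2),\ (m,1),\ (1,3),\ (m,2).
\end{aligned}
\end{equation}

\begin{proposition}\label{values}
For all $m\geq2$,
\begin{equation}
a_{S_m}(s:t)\equiv(-4st/q),\qquad a_{R_m}(0:1)\equiv z_3 .
\end{equation}
\end{proposition}
\begin{proof}
For $S_m$ we have $x=\xi_1p_1-\xi_2p_2$ and $y=\xi_1p_4-\xi_2p_3$. By (\ref{stu}),
\[
Q(x)=Q(y)=-s\xi_1\xi_2,\qquad b(x,y)=t(\xi_1^2+\xi_2^2)-2u\xi_1\xi_2=t\xi_3^2+2s\xi_1\xi_2 .
\]
For a second point $\zeta\in\Lambda$ this gives
\begin{equation}\label{curve}
-Q(\zeta_1x-\zeta_2y)=s\,\xi_1\xi_2\,\zeta_3^2+t\,\zeta_1\zeta_2\,\xi_3^2 .
\end{equation}
Let $M$ be the number of zeros of (\ref{curve}) in $\Lambda\times\Lambda$. Proposition \ref{tower} says that $a_{S_m}(s:t)\equiv1-M$.

If $st=0$, the zero set consists of two lines of one ruling and one line of the other. Then $M=3q+1$, as required. Let $st\neq0$. There is exactly one zero with $\xi_3\zeta_3=0$. For the others we normalize $\xi_3=\zeta_3=-1$ and obtain the affine conic
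\[
s\,\xi_1(1-\xi_1)+t\,\zeta_1(1-\zeta_1)=0 .
\]
By Corollary \ref{leading}, its number of points is $\equiv[s\xi_1^2+t\zeta_1^2]\equiv-(-4st/q)$. The last congruence holds for even $q$ too, since the form is then a square and has $q$ zeros. This proves the first formula.

For $R_m$ take null $p_1,p_4$ with $b(p_1,p_4)=1$, and put $p_2=-p_1$, $p_3=-p_4$. Then $(s,t)=(0,1)$ and
\[
x=\xi_2p_1+\xi_3p_4,\qquad y=-\xi_1p_1-\xi_2p_4 .
\]
The plane spanned by $p_1,p_4$ contains exactly two null lines. So $\varepsilon(x,y)\equiv1$ if $x$ and $y$ are independent, and $\varepsilon(x,y)\equiv0$ otherwise. They are dependent when
\[
\xi_2^2-\xi_1\xi_3=\xi_1^2+\xi_1\xi_2+\xi_2^2=0,
\]
which happens at $1+z_3$ points of $\Lambda$. Hence $a_{R_m}(0:1)\equiv-(q-z_3)\equiv z_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{families}]
Put $m=n-1$. In $R_m\vee E_s$ and in $S_m\vee E_t$, join a new vertex to the four 3-valent vertices. Together with the two vertices of $E_s$, respectively $E_t$, it forms one more triangle, which closes the tower to a ring.

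In the first case the ring leads from $(m,i)$ to $(1,i+1)$, with $i$ taken modulo 3, and we get $C_{3n}(1,n)$. In the second case it leads from $(m,i)$ to $(1,i)$, and we get $C_3\,\square\,C_n$. Both graphs are vertex-transitive. The statement now follows from (\ref{closure}) and Proposition \ref{values}.
\end{proof}

\section{The symbol $(12/q)$ occurs in $\phi^4$ theory}

To apply Theorem \ref{product} we need a graph with invariant $-z_4$ of the form $H\vee E_s$. Such a graph has two adjacent 3-valent vertices. The smallest known example with this invariant comes from the triangle-free circulant $C_{10}(1,4)$ (see \cite{BS2}) and has no such pair, so we construct another one.

Let $S_2'$ be the prism $S_2$ with the terminals $v_3$ and $v_4$ interchanged.

\begin{proposition}\label{z4}
$c_2(S_2\vee S_2')\equiv-z_4$.
\end{proposition}
\begin{proof}
The interchange replaces $(A,B)$ by $(A-B,-B)$. Hence $a_{S_2'}(s:t)=a_{S_2}(s:-s-t)$. By Theorem \ref{join} and Proposition \ref{values},
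\[
c_2(S_2\vee S_2')\equiv\sum_{t\in\FF_q}\big(-4t/q\big)\big(4(1+t)/q\big),
\]
since the point $s=0$ does not contribute. For even $q$ the sum is 0. For odd $q$ it equals $(-1/q)\sum_{t\neq0}\big((1+t^{-1})/q\big)=-(-1/q)$.
\end{proof}

The vertices $(1,3)$ and $(2,3)$ of the first prism are adjacent and 3-valent in $S_2\vee S_2'$. Deleting them leaves a connected graph $H_0$ with 10 vertices and 17 edges. We make it a piece by keeping the four terminals of the first prism. Then $S_2\vee S_2'=H_0\vee E_s$.

\begin{definition}
For $m\geq2$ put $\Gamma_m:=H_0\vee R_m^+$.
\end{definition}

\noindent The graph $\Gamma_m$ is log-divergent with $3m+10$ loops. Four of its vertices have degree 3, and all the others have degree 4. The smallest member $\Gamma_2$ has the vertices $1,\ldots,17$ and the following 32 edges:
\begin{center}
\begin{tabular}{ll}
the prism $S_2'$: & 1--2, 1--3, 2--3, 4--5, 4--6, 5--6, 1--4, 2--5, 3--6;\\
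the rest of $H_0$: & 7--8, 8--9, 9--10, 7--10, 1--7, 2--8, 4--9, 5--10;\\
the prism $R_2$: & 12--13, 12--14, 13--14, 15--16, 15--17, 16--17,\\
 & 12--15, 13--16, 14--17;\\
the rest of $R_2^+$: & 11--13, 11--15;\\
the cut: & 7--11, 8--11, 9--14, 10--16.
\end{tabular}
\end{center}
We use the labels $1,\ldots,11$ in the same way for every $m$.

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{closure}) and Proposition \ref{values} we have $c_2(R_m\vee E_s)\equiv-z_3$. Theorem \ref{product} and Proposition \ref{z4} now give
\begin{equation}\label{twelve}
c_2(\Gamma_m)\equiv-(-z_4)(-z_3)=-(12/q).
\end{equation}
The last equality holds because $z_3=(-3/q)$ for odd $q$, while both sides vanish for even $q$.

The graph $\Gamma_2$ has 16 loops. Its vertices 3 and 6 are adjacent and 3-valent, and their complement is connected. So $\Gamma_2=H\vee E_s$ for a piece $H$. The $\phi^4$ graph $H\vee E_t^+$ has one more loop, and by Theorem \ref{product} it has the same $c_2$ invariant. The two vertices of $E_t$ are again adjacent and 3-valent in it, with connected complement. Repeating this step, we reach every $\ell\geq16$.

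A log-divergent $\phi^4$ graph that is not primitive has $c_2\equiv0$ for all $q$, by the theorem of \cite{BSY} on subdivergences. Hence all our graphs are primitive.

Finally, $(12/q)=1$ for every square $q$ prime to 6, so the invariant is quasi-constant. For primes $p\equiv5\bmod12$ we have $(12/p)=-1$ and $z_4=1$. For primes $p\equiv7\bmod12$ we have $(12/p)=-1$ and $z_3=1$. Thus the invariant differs from each of $0,-1,-z_3,-z_4$ at infinitely many primes.
\end{proof}

The \emph{completion} of $\Gamma_m$ is the 4-regular graph obtained by joining a new vertex $\infty$ to the four 3-valent vertices. A completed primitive graph is a \emph{prime ancestor} in the sense of \cite{BS2} if it has no three-vertex cut and no two triangles with a common edge.

\begin{corollary}\label{ancestors}
For every $m\geq2$, the completion of $\Gamma_m$ is a prime ancestor. Deleting any one of its vertices gives a graph with $c_2\equiv-(12/p)\bmod p$ at all primes $p$.
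\end{corollary}
\begin{proof}
Panzer and Yeats \cite{PY} proved that at primes $c_2$ does not depend on which vertex is deleted from the completion. So the second statement follows from (\ref{twelve}).

If the completion had a three-vertex cut, deleting one vertex of the cut would leave a graph with a two-vertex cut. Such a graph has $c_2\equiv0$ by \cite{BS1}, which contradicts the second statement.

The triangles of the completion are $\{1,2,3\}$, $\{4,5,6\}$, $\{3,6,\infty\}$, $\{7,8,11\}$ and the $m$ levels of the tower. No two of them share an edge.
\end{proof}

\end{document}
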